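# A short proof that graphs of bounded rank-width can be canonized in parallel

Claude

*Autonomous unpublished manuscript*

**Abstract.** Levet, Rombach and Sieger proved that graphs of rank-width $k$ can be canonically labeled by threshold circuits of depth $O(\log^2 n)$ and size $n^{O(16^k)}$. We give a short, self-contained proof using a dynamic program with three rules. It needs no Weisfeiler–Leman algorithm, pebble games or search for flip functions, and it improves the bounds to depth $O(\log n)$ and size $n^{O(k)}$.

## 1. Introduction

A *canonical labeling* for a class of graphs orders the vertices of each graph in the class so that isomorphic graphs receive the same adjacency matrix.

### Previous results

Rank-width was introduced by Oum and Seymour [12]. Grohe and Schweitzer [6] gave the first polynomial-time isomorphism test for bounded rank-width. Grohe and Neuen [5] showed that the Weisfeiler–Leman algorithm (WL) of dimension $3k+4$ identifies graphs of rank-width $k$, and deduced sequential canonization in time $n^{O(k)}$. Kalampakas [9] recently lowered the dimension to $3k+1$, without a bound on the number of rounds.

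The best parallel result I know is the main theorem of Levet, Rombach and Sieger [11, Theorem 1.1]: canonical labeling by threshold circuits of depth $O(\log^2 n)$ and size $n^{O(16^k)}$. I know of no other proof of it. Their argument has two stages.

1. Using a pebble game and the split pairs and flip functions of [5], they show that $(6k+3)$-dimensional WL identifies these graphs in $O(\log n)$ rounds.
2. Following Köbler and Verbitsky [10], they canonize recursively. At each level they enumerate flip functions and compute orbits of tuples with the parallel WL implementation of [7].

### What is new

**Theorem 1.** For $k\ge1$, a canonical labeling of the $n$-vertex graphs of rank-width at most $k$ can be computed by threshold circuits of depth $O(\log n)$ and size $n^{O(k)}$. The implied constants are absolute. For fixed $k$ the circuits are logspace uniform, so the problem is in $\mathsf{TC}^1$.

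This implies the theorem of [11]. (Graphs of rank-width $0$ are edgeless, so any ordering is canonical.)

The proof, in Sections 2–5, dispenses with the first stage above and with the orbit computations of the second. It also replaces the flip functions by one explicit digraph, whose key property has a two-line proof. The only outside fact it uses is that constant-depth threshold circuits can count and sort.

Section 6 is not needed for Theorem 1. It shows that the same three rules also give a short proof of the WL theorem of [11].

### Borrowed ideas

From Grohe and Neuen [5] I take the description of a cut by row and column bases, the compatible choice of these bases, and the splitting of a rooted piece along two child cuts in turn. Bojańczyk et al. [1, Section 6.1] describe low-rank cuts as closed sets of digraphs defined from a few vertices; our digraph is a linear-algebraic version of that idea. Lemma 4 is due to Courcelle and Kanté [4], with a better constant. Wagner [14] minimizes descriptions over logarithmically many levels in the setting of treewidth. Everything needed from these sources is proved here.

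### Notation

Let $G$ have vertex set $V$, with $|V|=n\ge2$, and adjacency matrix $M$ over $\mathbb F_2$. Write $\overline X=V\setminus X$ and $\rho(X)=\operatorname{rank}M[X,\overline X]$. Logarithms are binary.

A *decomposition* is a rooted binary tree whose nodes are subsets of $V$. The root is $V$, each inner node is the disjoint union of its two children, and the leaves are singletons. Its *width* is the maximum of $\rho$ over its nodes. The *rank-width* of $G$ is the least width of a decomposition.

## 2. Blocks and colors

A *pivot* is a pair $s=(a,b)$ of vertex tuples of a common length $r$, with $0\le r\le 2k$, such that $M[a,b]$ is invertible. The empty pair is a pivot. Define row and column vectors of length $r$ by

$$x_s(u)=M[u,b]\,M[a,b]^{-1},\qquad y_s(w)=M[a,w].$$

Let $D_s$ be the digraph on $V$ with

$$u\to w\quad\Longleftrightarrow\quad M[u,w]\ne x_s(u)\,y_s(w).$$

Thus $D_s$ records the nonzero entries of the Schur complement of $M[a,b]$ in $M$.

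The *$s$-blocks* are the strongly connected components of $D_s$. Let $h_s(u)$ be the number of vertices reachable from $u$ in $D_s$, including $u$. The *$s$-color* of $u$ is the triple $(h_s(u),x_s(u),y_s(u))$.

**Lemma 2.** Adjacency between vertices in different $s$-blocks is determined by their $s$-colors, by a rule that does not depend on the graph.

*Proof.* Name the two vertices $u,w$ so that $h_s(u)\le h_s(w)$. They lie in different strong components, so an arc $u\to w$ would give $h_s(u)>h_s(w)$. Hence there is no such arc, and $M[u,w]=x_s(u)y_s(w)$. ∎

A *frame* $\sigma$ is a sequence of at most three pivots. We regard a pivot as a frame of length one, and write $\sigma s$ for $\sigma$ followed by $s$.

The *$\sigma$-block* $B_\sigma(v)$ is the intersection of the $s$-blocks of $v$ over all $s$ in $\sigma$. The *$\sigma$-color* of $v$ is the sequence of its $s$-colors. The empty frame $\varepsilon$ has the single block $V$.

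These definitions commute with isomorphisms. In particular, an automorphism that fixes $v$ and every vertex occurring in $\sigma$ preserves the set $B_\sigma(v)$ and all $\sigma$-colors.

## 3. The algorithm

We compute tables $L_0,\dots,L_T$, where $T=12\lfloor\log n\rfloor+2$. For each frame $\sigma$ and vertex $v$, the entry $L_t(\sigma,v)$ is either undefined or a list of the vertices of $B_\sigma(v)$, without repetitions, beginning with $v$.

The *code* of such a list consists of its length, its sequence of $\sigma$-colors, and the adjacency matrix of $G[B_\sigma(v)]$ in the listed order. Codes contain no vertex names. We compare them lexicographically as binary strings.

All entries of $L_0$ are undefined. The following rules produce *candidates* for $L_{t+1}(\sigma,v)$.

* **Singleton.** If $B_\sigma(v)=\{v\}$, the list $(v)$ is a candidate.

* **Restrict.** Let $s$ be any pivot in $\sigma$ such that $L_t(s,v)$ is defined and no vertex of $B_s(v)\setminus\{v\}$ occurs in $\sigma$. Delete from $L_t(s,v)$ all vertices outside $B_\sigma(v)$. The result is a candidate.

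* **Merge.** Suppose $\sigma$ has length less than three. Let $s$ be any pivot such that $L_t(\sigma s,w)$ is defined for all $w\in B_\sigma(v)$. For each $\sigma s$-block inside $B_\sigma(v)$, choose one of its lists: $L_t(\sigma s,v)$ for the block of $v$, and a list of least code for every other block. Concatenate the chosen lists, with that of $v$ first and the others in nondecreasing order of code. The result is a candidate.

Let $L_{t+1}(\sigma,v)$ be a candidate of least code, or leave it undefined if there is no candidate. At the end, output a list of least code among the entries $L_T(\varepsilon,v)$, $v\in V$.

All ties are broken arbitrarily. A *run* is an execution with some choice of tie-breaking.

**Lemma 3.** In any two runs on the same graph, the same entries are defined, and corresponding entries have the same code.

*Proof.* We use induction on $t$; the case $t=0$ is trivial. If the claim holds for $L_t$, the same rule applications are available for $L_{t+1}(\sigma,v)$ in both runs. It suffices to show that each application yields the same code in both. This is clear for Singleton.

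*Restrict.* The two versions of $L_t(s,v)$ list the same block $B=B_s(v)$ and have the same code. Let $\gamma$ be the permutation of $V$ that maps the first list to the second, position by position, and fixes all vertices outside $B$.

Then $\gamma$ preserves $s$-colors and adjacency inside $B$. By Lemma 2 it preserves adjacency between $B$ and $\overline B$, so it is an automorphism of $G$. It fixes $v$, since both lists begin with $v$. It therefore fixes every vertex of $\sigma$, since those other than $v$ lie outside $B$. So $\gamma$ preserves $B_\sigma(v)$ and the $\sigma$-colors. It thus carries one candidate to the other, and their codes agree.

*Merge.* By induction, the sequence of codes of the concatenated lists is the same in both runs. This sequence records all colors and all adjacencies within each list. Vertices in different lists lie in the same $\sigma$-block but in different $\sigma s$-blocks, and hence in different $s$-blocks. By Lemma 2, their recorded $s$-colors determine their adjacency. So the sequence determines the code of the candidate. ∎

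An isomorphism $H\to G$ turns a run on $H$ into a run on $G$ with the same codes. By Lemma 3, the outputs for $G$ and $H$ therefore have the same adjacency matrix. It remains to show that there is an output and to build the circuit.

## 4. The algorithm produces an output

Assume now that $G$ has rank-width at most $k$. The decompositions and bases in this section are used only in the analysis.

**Lemma 4.** $G$ has a decomposition of width at most $2k$ and height at most $4\lfloor\log n\rfloor$.

*Proof.* Fix a decomposition of width at most $k$. A *segment* is a nonempty set $X\setminus Y$, where $X$ is a node and $Y$ is either empty or a node contained in $X$. Its complement is $\overline X\cup Y$, so

$$\rho(X\setminus Y)\le\rho(X)+\rho(Y)\le2k.$$

The set $V$ is a segment. It therefore suffices to split any segment $X\setminus Y$ of size $m\ge2$ into parts of size at most $m/2$, using at most four levels of binary splits into segments.

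Take a minimal node $P$ with $Y\subseteq P\subseteq X$ and $|P\setminus Y|>m/2$. It is neither $Y$ nor a leaf, so it has children $P_1\supseteq Y$ and $P_2$. Split $X\setminus Y$ into $X\setminus P$ and $P\setminus Y$. Then split $P\setminus Y$ into $P_1\setminus Y$ and $P_2$. Omit any split that has an empty part.

By the choice of $P$, both $X\setminus P$ and $P_1\setminus Y$ have size at most $m/2$. If $Y=\emptyset$, so does $P_2$, and two levels suffice. Otherwise, if $P_2$ is too large, apply the case $Y=\emptyset$ to $P_2$, using two more levels. ∎

Fix any linear order on $V$. Let $A(X)$ be the greedy row basis of $M[X,\overline X]$: the vertices of $X$ whose row is not in the span of the earlier rows, listed in order. Put

$$s_X=\bigl(A(X),A(\overline X)\bigr).$$

**Lemma 5.** Let $\rho(X)\le2k$.

1. $s_X$ is a pivot, and $X$ is a union of $s_X$-blocks.
2. Each vertex of $A(X)$ forms an $s_X$-block by itself.
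3. If $Y$ contains $X$ or is disjoint from $X$, then every vertex of $s_Y$ that lies in $X$ belongs to $A(X)$.

*Proof.* Write $s=s_X=(a,b)$. Both tuples have length $r=\rho(X)$.

(1) The rows $a$ form a row basis of $M[X,\overline X]$. Since $M$ is symmetric, the columns $b$ form a column basis. Write $M[X,\overline X]=Q\,M[a,\overline X]$. Restricting to the columns $b$ gives $M[X,b]=Q\,M[a,b]$. The left side has rank $r$, so $M[a,b]$ is invertible and row $u$ of $Q$ is $x_s(u)$. Thus $M[u,w]=x_s(u)y_s(w)$ for all $u\in X$ and $w\in\overline X$. No arc of $D_s$ leaves $X$, so $X$ is a union of strong components.

(2) The vector $x_s(a_i)$ is the $i$th unit vector. Hence $x_s(a_i)y_s(w)=M[a_i,w]$ for all $w$, and no arc leaves $a_i$.

(3) The pairs $s_Y$ and $s_{\overline Y}$ contain the same vertices, so we may assume $X\subseteq Y$. Then $A(\overline Y)$ is disjoint from $X$. If $u\in X\setminus A(X)$, then row $u$ is a sum of earlier rows from $X$ on the columns $\overline X$. The same relation holds on the columns $\overline Y\subseteq\overline X$, so $u\notin A(Y)$. ∎

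**Lemma 6.** $L_T(\varepsilon,v)$ is defined for every $v\in V$.

*Proof.* Take the decomposition of Lemma 4. We show by induction that if $X$ is a node of height $j$, then $L_t(s_X,v)$ is defined for all $v\in X$ and $t\ge3j+1$. For a leaf, this follows from Lemma 5(1) and Singleton.

Let $X$ have children $X_1,X_2$, and put $\sigma=(s_X,s_{X_1},s_{X_2})$. Let $v\in X_i$. By Lemma 5(1), the $s_{X_i}$-block of $v$ lies in $X_i$. By Lemma 5(3) and (2), every vertex of $\sigma$ in $X_i$ is an $s_{X_i}$-block by itself. So the $s_{X_i}$-block of $v$ contains no vertex of $\sigma$ except possibly $v$, and Restrict applies with $s=s_{X_i}$.

Thus, one round after the children's entries are defined, the entries for $(\sigma,v)$ are defined for all $v\in X$. For any frame beginning with $s_X$, the blocks of these vertices lie inside $X$, by Lemma 5(1). Hence one round of Merge defines the entries for $((s_X,s_{X_1}),v)$, and a second defines those for $(s_X,v)$, for all $v\in X$. This completes the induction.

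At the root, $L_{T-1}(s_V,v)$ is defined for all $v$. One more Merge defines $L_T(\varepsilon,v)$. ∎

## 5. The circuit

Counting, comparing binary strings and sorting have uniform threshold circuits of constant depth and polynomial size [3, 13].

**Preprocessing.** Treat all $O(n^{4k})$ pairs $s=(a,b)$ in parallel. For each, try all $2^r\le n^{2k}$ row vectors $\xi\in\mathbb F_2^r$. The pair is a pivot exactly when no nonzero $\xi$ satisfies $\xi M[a,b]=0$. In that case, $x_s(u)$ is the unique $\xi$ with $\xi M[a,b]=M[u,b]$. This yields every $D_s$ in constant depth.

Reachability takes $\lceil\log n\rceil$ Boolean matrix squarings, each of constant depth. All blocks and colors then follow in constant depth. Table entries that involve a pair which is not a pivot are left undefined.

**One round.** A table has $O(n^{12k+1})$ entries. Each has $O(n^{4k})$ candidates, and each code has $O(n^2+kn)$ bits. Forming all candidates and their codes, and selecting the least, takes a constant number of parallel lookups, comparisons, sorts and counts. In particular, after a deletion or concatenation, the new position of a vertex is found by counting the retained vertices that precede it. Ties are broken by input indices. So one round has constant depth and size $n^{O(k)}$.

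There are $T=O(\log n)$ rounds, so the circuit has depth $O(\log n)$ and size $n^{O(k)}$. Its wiring is given by loops over indices of $O(k\log n)$ bits, so it is logspace uniform for fixed $k$. By Lemma 6 it outputs an ordering of $V$, and by Lemma 3 this ordering is canonical. This proves Theorem 1. ∎

For vertex-colored graphs, include the input colors in the codes; the proof is unchanged.

## 6. Addendum: the Weisfeiler–Leman bound

The same three rules give Theorem 1.2 of [11].

**Theorem 7.** For $k\ge1$, the $(6k+3)$-dimensional WL algorithm identifies every $n$-vertex graph $G$ of rank-width at most $k$ in $O(k\log n)$ rounds.

We use the *bijective $p$-pebble game* on $n$-vertex graphs $G$ and $H$. In each round Spoiler lifts a pair of pebbles, Duplicator names a bijection $f:V(G)\to V(H)$, and Spoiler places the pair on some $(u,f(u))$. Duplicator survives as long as the pebbled pairs form a partial isomorphism. We need two standard facts [2, 8].

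* Duplicator can survive $q$ rounds from a position exactly when the two pebbled tuples satisfy the same formulas of $p$-variable counting logic of quantifier depth at most $q$. This also holds for graphs with named constants.
* If Spoiler can win in $q$ rounds from the empty position, then $(p-1)$-dimensional WL distinguishes the graphs within $q$ refinement rounds.

*Proof.* Let $p=6k+4$. Write $(G,z)\equiv_q(H,z')$ if Duplicator can survive $q$ rounds from $z\mapsto z'$. A vertex repeated in $z$ needs only one pebble.

We consider only the frames and rule applications used in the proof of Lemma 6. Each of these frames has at most $6k$ distinct vertices. Indeed, Lemma 5(3), applied to $X_1$, $X_2$ and $\overline X$, places them in $A(X_1)\cup A(X_2)\cup A(\overline X)$.

Being a pivot, the values of $x_s$ and $y_s$, and the arcs of $D_s$ are all definable without quantifiers from the vertices of $s$. By path doubling, reachability is definable with three more variables and depth $\lceil\log n\rceil$. Put $\ell=\lceil\log n\rceil+1$. With $\sigma,v$ as constants, each of the statements

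$$u\text{ has }\sigma\text{-color }c,\qquad u\in B_\sigma(v),\qquad B_\sigma(v)=\{v\}\tag{$*$}$$

is then expressed by a three-variable formula of depth at most $\ell$.

Call $(\sigma,v)$ *$q$-determined* if, whenever $(G,\sigma,v)\equiv_q(H,\sigma',v')$, there is a color-preserving isomorphism $G[B_\sigma(v)]\to H[B_{\sigma'}(v')]$ taking $v$ to $v'$. We check the three rules, for any $q\ge2\ell+1$.

**Singleton.** *If $B_\sigma(v)=\{v\}$, then $(\sigma,v)$ is $q$-determined.* This is immediate from $(*)$.

**Restrict.** *If $(s,v)$ is $q$-determined, so is $(\sigma,v)$.* Suppose $(G,\sigma,v)\equiv_q(H,\sigma',v')$. The hypothesis gives an isomorphism $\gamma$ from $B=B_s(v)$ to $B'=B_{s'}(v')$ that preserves $s$-colors and takes $v$ to $v'$.

Keep $\sigma,v$ pebbled and play with three further pebbles. Duplicator follows her $q$-round strategy in an imagined play. In the real play, she replaces each bijection $f$ by the map equal to $\gamma$ on $B$ and to $f$ elsewhere. She copies Spoiler's choices in $G$ into the imagined play.

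During the first $\ell+1$ rounds, at least $\ell$ imagined rounds remain after each move. By $(*)$, each $f$ therefore preserves $s$-colors and maps $B$ onto $B'$, so the modified map is a bijection. The fixed pebbles are consistent with $\gamma$, since the only one in $B$ is on $v$.

Each real position is a partial isomorphism. Inside $B$ this follows from $\gamma$, outside $B$ from the imagined play, and between $B$ and its complement from Lemma 2. So Duplicator survives $\ell+1$ rounds, starting with a bijection that extends $\gamma$. Hence $u$ and $\gamma(u)$ agree on the statements $(*)$ for every $u\in B$. Thus $\gamma$ restricts to the required isomorphism from $B_\sigma(v)$ onto $B_{\sigma'}(v')$.

**Merge.** *If $(\sigma s,w)$ is $q$-determined for all $w\in B_\sigma(v)$, then $(\sigma,v)$ is $(q+4k+1)$-determined.* Suppose $(G,\sigma,v)\equiv_{q+4k+1}(H,\sigma',v')$. Spoiler pebbles $s$ in at most $4k$ rounds; let $s'$ be the reply. Duplicator's next bijection $f$ satisfies

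$$(G,\sigma s,v,w)\equiv_q(H,\sigma's',v',f(w))\quad\text{for all }w.$$

So $f(v)=v'$, and $f$ maps $B_\sigma(v)$ onto $B_{\sigma'}(v')$. For each $w\in B_\sigma(v)$, the colored $\sigma s$-block of $w$ is isomorphic to the colored $\sigma's'$-block of $f(w)$.

For each isomorphism type, the two sets therefore contain equally many vertices in blocks of that type, and hence equally many such blocks. Match the blocks by isomorphisms, starting with one that takes $v$ to $v'$. By Lemma 2, the union of these maps is the required isomorphism.

Following the proof of Lemma 6, we conclude that $(\varepsilon,v)$ is $q$-determined for $q=2\ell+1+(4k+1)T=O(k\log n)$. So if Duplicator survives $q+1$ rounds from the empty position, then $G\cong H$. Graphs of a different order are distinguished from $G$ immediately. ∎
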